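\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Monotonicity of the critical parameter in FRI]{Monotonicity and Lipschitz continuity of the percolation critical parameter in Finitary Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in all sufficiently high dimensions the critical intensity $u_*(T)$ of Finitary Random Interlacements is strictly decreasing in the path length parameter $T$, so that every intensity has a unique critical length. In every dimension $d\ge4$ we prove strict decrease for large $T$, with the optimal exponent. In every dimension $d\ge3$ we show that $\log u_*$ is a globally Lipschitz function of $\log T$. The proofs rest on differential inequalities between the two parameters of the model.
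\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finitary Random Interlacements (FRI), due to Bowen \cite{Bo}, is a Poisson cloud of random walk paths of geometric length. The intensity $u$ fixes the mean number of visits to a vertex, and $T$ is the mean length of a path. On $\Z^d$, $d\ge3$, and for fixed $u$, the model percolates for large $T$ and does not for small $T$ \cite{PYZ}. Raising $T$ makes the paths longer but also fewer, and the model is not stochastically increasing in $T$ \cite{CXZ}. Simulations in \cite{CXZ} nevertheless indicate a single critical length $T_c(u)$. Cai and Zhang \cite{CZ1} confirmed this for large $u$, using stochastic monotonicity in the range $T\le1$. The general problem is listed as open in \cite{BCLRZ,BCLZ}.

The problem amounts to showing that the critical intensity $u_*(T)$ is strictly decreasing. Cai, Procaccia and Zhang \cite{CPZ} proved that $u_*$ is continuous. Its order as $T\to\infty$ was found in \cite{CZ2}, and its exact asymptotics in \cite{BCLRZ} for $d\ge4$ and in \cite{BCLZ} for $d=3$. These results do not exclude small oscillations of $u_*$.

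In this paper we bound the slope of $u_*$ from both sides. This improves the continuity theorem of \cite{CPZ} to a Lipschitz estimate that is uniform on the logarithmic scale. It also gives a unique critical length for every $u$ when $d$ is large, and for every small $u$ when $d\ge4$.

As in the method of Aizenman and Grimmett \cite{AG}, we compare two partial derivatives of a connection probability. Comparisons of this type were used for loop soups by Jego and Lupu \cite{JL}, and for the frog model by M\"onch and Klippel \cite{MK}, who obtained a locally bi-Lipschitz critical curve. In those settings both derivatives are nonnegative. Here the derivative in $T$ is the difference of a gain and a loss. The gain is the length of the excursions that join two disjoint clusters. We bound it from below by removing the path on which an excursion starts and using that path to lengthen the excursion. We bound the loss by a Hardy-type inequality, which holds whatever the shape of the clusters.

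The conjecture is not settled in full. Monotonicity remains open for $d=3$ once $T$ exceeds a threshold larger than $1$, and on a compact interval of lengths for each of finitely many dimensions $d\ge4$.

\subsection{Notations and Preliminaries}

Unless stated otherwise, $d\ge3$ and constants $c,C$ depend only on $d$. We write $|\cdot|$ for the $\ell^\infty$ norm, and
\[
p=\frac{T}{T+1},\qquad q=\frac1{T+1},\qquad v=2du .
\]

\textbf{Walks and paths:} Let $S$ be simple random walk and $\sP$ its transition matrix. Put $Q=p\sP$ and $G=\sum_{n\ge0}Q^n$, so that $\sum_yG(x,y)=1/q$. A nearest-neighbor path $\eta=(\eta_0,\dots,\eta_n)$ has length $|\eta|=n$ and weight $Q(\eta)=(p/2d)^n$. We write $\eta[i,j]$, $\eta(i,j]$, etc.\ for the sets of vertices visited in these time intervals. The \emph{killed walk} from $x$ gives probability $qQ(\eta)$ to each path $\eta$ starting at $x$.

We use two standard estimates \cite{Ba,LL}. If $n\ge1$, $\sP^n(x,y)>0$, and $w$ has even coordinate sum, then
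\begin{gather}
cn^{-d/2}e^{-C|x-y|^2/n}\le \sP^n(x,y)\le Cn^{-d/2}e^{-c|x-y|^2/n},\label{gauss}\\
\sum_z|\sP^n(x+w,z)-\sP^n(x,z)|\le C|w|n^{-1/2}.\label{tv}
\end{gather}

\textbf{Definition of FRI:} Let $\nu(\eta)=q^2Q(\eta)$. Then $\omega=\FI^{u,T}$ is the Poisson point process on finite paths with intensity $v\nu$. Equivalently, each vertex starts an independent Poisson$(vq)$ number of killed walks. The form of $\nu$ gives the \emph{splitting rule}: if each pair $(\eta,t)$ with $\eta_t=z$ has mass $\nu(\eta)$, then the reversed past and the future of $\eta$ at time $t$ are independent killed walks from $z$. We also use the Mecke formula \cite[Theorem 4.1]{LP}: for $F\ge0$,
\begin{equation}\label{mecke}
E\sum_{\gamma\in\omega}F(\gamma,\omega-\delta_\gamma)=v\sum_\gamma\nu(\gamma)\,EF(\gamma,\omega).
\end{equation}

\textbf{Connection between two sets:} Two disjoint sets $U,V$ are connected if they are joined by a chain of paths of $\omega$ in which consecutive paths intersect. Each vertex is connected to itself. A path of $\omega$ is \emph{pivotal} for a connection if its removal destroys the connection. A shortest chain contains all pivotal paths, and only one path meeting $U$. Hence
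\begin{equation}\label{one}
\text{at most one path meeting $U$ is pivotal for the connection of $U$ and $V$.}
\end{equation}

\textbf{The critical value:} For an integer $R\ge1$, let $O_R=\{x:|x|\ge R\}$ and let $\theta_R(u,T)$ be the probability that $0$ is connected to $O_R$. Put $\theta=\lim_R\theta_R$, and say that $\FI^{u,T}$ percolates if $\theta(u,T)>0$. Define
\[
u_*(T)=\sup\{u:\theta(u,T)=0\},\qquad \lambda_d(T)=4dTu_*(T).
\]
By \cite[Theorem 4]{CZ1}, $0<u_*(T)<\infty$. By the splitting rule, the paths through a vertex contain on average at most $2vT$ other vertices. Comparison with a branching process therefore gives $\lambda_d(T)\ge1$.

\textbf{Known asymptotics:} Let $\Phi(T)=\sum_{n\ge0}p^n(n+1)^{1-d/2}$. This function is increasing. As $T\to\infty$ it has order $T^{1/2}$, $\log T$ and $1$ for $d=3$, $d=4$ and $d\ge5$ respectively. The main theorem of \cite{CZ2} says that $u_*(T)\asymp\Phi(T)/T$ for large $T$. Together with $\lambda_d\ge1$, it gives $c_0>0$ such that
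\begin{equation}\label{lower}
u_*(T)\ge c_0\Phi(T)/T\qquad\text{for all }T>0 .
\end{equation}

Let $\Lambda(t)=\log t$ if $d=4$ and $\Lambda(t)=1$ if $d\ge5$. Let $\operatorname{cap}(U)=\sum_{x\in U}P_x[S(0,\infty)\cap U=\emptyset]$. For $d\ge4$ there is $\varepsilon_d>0$ such that $E\operatorname{cap}(S[0,n])\sim\varepsilon_dn/\Lambda(n)$ \cite{JO,ASS}. The main theorem of \cite{BCLRZ}, whose intensity parameter is our $v$, states for geometric lengths that
\begin{equation}\label{asym}
\lambda_d(T)\sim\Lambda(T)/\varepsilon_d\qquad\text{as }T\to\infty,\quad d\ge4 .
\end{equation}

\textbf{A non-intersection probability:} For independent simple random walks $S^1,S^2,S^3$ from $0$, let
\[
f_\ell=P\big[0\notin S^1(0,\ell],\ (S^1[0,\ell]\cup S^2[0,\ell])\cap S^3(0,\ell]=\emptyset\big].
\]
Counting each point of the range at its first visit, as in \cite{JO}, gives
\begin{equation}\label{jo}
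E\operatorname{cap}(S[0,n])=\sum_{k=0}^nP\big[0\notin S^1(0,k],\ (S^1[0,k]\cup S^2[0,n-k])\cap S^3(0,\infty)=\emptyset\big].
\end{equation}
For $1\le n\le\ell$, each term is at least $f_\ell-Cn\ell^{1-d/2}$ by \eqref{gauss}. Taking $n=\lfloor\ell/\log^2\ell\rfloor$, we get
\begin{equation}\label{fl}
f_\ell\le(1+o(1))\,\varepsilon_d/\Lambda(\ell)\qquad\text{as }\ell\to\infty,\quad d\ge4 .
\end{equation}

\section{Statements of Results}

The main result describes how the critical intensity depends on $T$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item For any $d\ge3$ there exists $C_0(d)$ such that for all $0<T<T'$,
\[
\Big(\frac{T}{T'}\Big)^{C_0}\le\frac{u_*(T')}{u_*(T)}\le\frac{T'}{T}.
\]
\item For any $d\ge4$ and $\epsilon>0$ there exists $T_0(d,\epsilon)$ such that $T^{1-\epsilon}u_*(T)$ is strictly decreasing on $[T_0,\infty)$.
\item There exists $d_0$ such that for any $d\ge d_0$, $u_*(T)$ is strictly decreasing on $(0,\infty)$.
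\end{enumerate}
\end{theorem}

The new half of Part 1 is the lower bound, since the upper bound also follows from the coupling in \cite[Section 3]{CPZ}. As $\lambda_d\ge1$, Part 2 fails for every exponent larger than $1$. The proof does not give an explicit $d_0$.

Theorem \ref{main} is derived from the following inequalities. Let
\[
\kappa(u,T)=\frac{q}{2(e^v-1)},\qquad \sigma(u,T)=\max\{q+\kappa,\,2\sqrt\kappa\}-p .
\]

\begin{theorem}\label{diff}
Let $d\ge3$. There exists $C_1(d)$ such that for all $u,T>0$ and $R\ge1$,
\begin{gather}
(q-p)\,u\partial_u\theta_R\le T\partial_T\theta_R\le C_1\Big(1+\frac{\Phi(T)}{uT}\Big)u\partial_u\theta_R,\label{da}\\
T\partial_T\theta_R\ge\sigma\,u\partial_u\theta_R-2\kappa q^{-2}\theta_R.\label{db}
\end{gather}
If $d\ge4$, then for any $\epsilon>0$ there exist $\delta,T_1>0$ such that for $T\ge T_1$, $|u/u_*(T)-1|\le\delta$ and $R\ge1$,
\begin{equation}\label{dc}
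T\partial_T\theta_R\ge(1-\epsilon)\,u\partial_u\theta_R-2q^{-2}\theta_R .
\end{equation}
\end{theorem}

The first consequence is the existence of a critical length.

\begin{corollary}\label{Tc}
Suppose that $d\ge d_0$ and $u>0$, or that $d\ge4$ and $u>0$ is small enough. Then there exists $T_c(u)\in(0,\infty)$ such that $u<u_*(T)$ for all $T<T_c(u)$ and $u>u_*(T)$ for all $T>T_c(u)$. In particular, $\FI^{u,T}$ percolates for $T>T_c(u)$ and does not for $T<T_c(u)$.
\end{corollary}

The second is a criterion valid in every dimension.

\begin{corollary}\label{crit}
For any $d\ge3$, $u_*$ is strictly decreasing on every interval on which $4dTu_*(T)\le3$. It is also strictly decreasing on $(0,T_2]$ for some $T_2(d)>1$.
\end{corollary}

\begin{remark}
Parts 2 and 3 of Theorem \ref{main} cannot come from stochastic domination. The probability that no edge at $0$ is traversed equals $\exp(-v(G(0,0)^{-1}-q^2))$. For every $d\ge3$ this is strictly increasing in $T$ when $T$ is large.
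\end{remark}

\section{Proof of Theorem \ref{main}}

Here we deduce Theorem \ref{main} from Theorem \ref{diff} and the following bound, which is proved in Appendix \ref{app}.

\begin{proposition}\label{mf}
$\lim_{d\to\infty}\sup_{T\ge1}\lambda_d(T)=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T<T'$ and $u_0>u_*(T)$. Suppose that for some constants $\xi$ and $D$, and all $R$,
\begin{equation}\label{gen}
t\partial_t\theta_R(u,t)\ge\xi\,u\partial_u\theta_R(u,t)-D\theta_R(u,t)
\end{equation}
along the curve $u(t)=u_0(t/T)^{-\xi}$, $t\in[T,T']$. Then $t^D\theta_R(u(t),t)$ is nondecreasing. Letting $R\to\infty$ gives $\theta(u(T'),T')>0$, so $u_*(T')\le u_0(T'/T)^{-\xi}$.

For Part 1: By \eqref{da}, we may take $\xi=-1$ and $D=0$. Letting $u_0\downarrow u_*(T)$ gives the upper bound. Next let $C_0=\max\{1,C_1(1+1/c_0)\}$ and $u_1>u_*(T')$, and put $u(t)=u_1(T'/t)^{C_0}$. For $t\le T'$, \eqref{lower} gives
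\[
\frac{tu(t)}{\Phi(t)}\ge\frac{T'u_1}{\Phi(T')}\ge c_0 .
\]
By \eqref{da}, $\theta_R(u(t),t)$ is then nonincreasing on $[T,T']$. Hence $\theta(u(T),T)>0$ and $u_*(T)\le u_1(T'/T)^{C_0}$. Letting $u_1\downarrow u_*(T')$ gives the lower bound.

In particular $u_*$ is continuous. Define
\[
\slope(T)=\limsup_{T'\downarrow T}\frac{\log u_*(T')-\log u_*(T)}{\log T'-\log T}.
\]
The first paragraph shows that $\slope(T)\le-\xi$ whenever \eqref{gen} holds in a neighborhood of $(u_*(T),T)$. Recall also that a continuous function whose upper right Dini derivative is negative throughout an interval is strictly decreasing there.

For Part 2: Applying \eqref{dc} with $\epsilon/2$ gives $\slope(T)\le-1+\epsilon/2$ for all large $T$, which suffices.

For Part 3: Since $\sigma$ and $\kappa$ are continuous, \eqref{db} gives
\begin{equation}\label{slope}
\slope(T)\le-\sigma(u_*(T),T).
\end{equation}
If $T\le1$, then $\sigma\ge q-p+\kappa>0$. If $T\ge1$ and $2vT\le3$, then $v\le3/2$ and
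\[
e^v-1\le v+v^2\le\frac{3}{2T}+\frac{9}{4T^2}<\frac2T+\frac2{T^2}=\frac{2q}{p^2},
\]
which says that $2\sqrt\kappa>p$. Therefore
\begin{equation}\label{neg}
\slope(T)<0\qquad\text{if }T\le1\text{ or }\lambda_d(T)\le3 .
\end{equation}
By Proposition \ref{mf}, this covers every $T>0$ when $d$ is large.
\end{proof}

\section{Proof outline of Theorem \ref{diff}}

We first introduce some quantities attached to an ordered pair $(X,Y)$ of disjoint nonempty subsets of $\Z^d$, one of which is finite.

\begin{itemize}
\item Let $a(z)$ and $b(z)$ be the probabilities that the killed walk from $z$ visits $X$ and $Y$ respectively, time $0$ included. Put $g=1-b$. Then $g\ge q$ outside $Y$.

\item Let $H(z,x)$ be the probability that this walk visits $X\cup Y$ and does so first at $x$. Put
\begin{gather*}
\alpha(z)=\sum_{x\in X}H(z,x),\qquad \beta(z)=\sum_{y\in Y}H(z,y),\\
s(z)=\sum_{x\in X}H(z,x)g(x),\qquad m(z)=\sum_{x\in X}H(z,x)b(x).
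\end{gather*}
Thus $s$ is the probability of visiting $X$ but not $Y$, and $m$ is that of visiting both, $X$ first. We have $\alpha=s+m$, $b=m+\beta$ and $\alpha+\beta\le1$.

\item Let $M$ be the $\nu$-mass of the paths that meet both sets, and $M_{XY}=q\sum_zm(z)$ the mass of those among them that meet $X$ first. Then $M=M_{XY}+M_{YX}$.

\item A \emph{crossing} is a path $\pi$ from $X$ to $Y$ whose other vertices lie outside $X\cup Y$. Let $K=\sum_\pi Q(\pi)$, the sum being over crossings. Splitting a crossing at time $j$ gives, for any $h\ge0$,
\begin{equation}\label{split}
\sum_\pi Q(\pi)g(\pi_0)\sum_{0<j<|\pi|}h(\pi_j)=\sum_zs(z)\beta(z)h(z).
\end{equation}
Denote this sum by $J$ when $h=1$ and by $\widehat J$ when $h=g$.

\item Call $j$ a \emph{cut time} of $\pi$ if $\pi_j\notin\pi[0,j)$ and $\pi[0,j]\cap\pi(j,|\pi|]=\emptyset$. For a cut time $j$, let $\chi_j(\pi)$ be the probability that the killed walk from $\pi_j$ avoids $Y\cup\pi(j,|\pi|]$. For other $j$, let $\chi_j(\pi)=0$. Put
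\[
N=\sum_\pi Q(\pi)g(\pi_0)\sum_{0<j<|\pi|}\chi_j(\pi).
\]
Since $\chi_j(\pi)\le g(\pi_j)$, we have $N\le\widehat J$.
\end{itemize}
All these quantities are finite, because $K\le\min\{|X|,|Y|\}$ and one of $a,b$ is summable.

Now let $(X_0,Y_0)$ be either $(\{0\},O_R)$ or $(O_R,\{0\})$. Let $X$ and $Y$ be the sets of vertices connected by $\omega$ to $X_0$ and $Y_0$. For a function $F$ of this pair, write $\av F=E[F;X\cap Y=\emptyset]$. Russo's formulas read
\begin{equation}\label{russo}
u\partial_u\theta_R=v\av M,\qquad T\partial_T\theta_R=v\av{T\partial_TM},
\end{equation}
where $M$ is differentiated with $X,Y$ fixed.

To verify \eqref{russo}, classify paths by which edges with an endpoint outside $O_R$ they traverse, and ignore the paths that traverse none. There are finitely many classes. The numbers of paths of $\omega$ in them are independent Poisson variables whose means are smooth in $(u,T)$. The derivative of $\theta_R$ in one of these means is the probability that $X\cap Y=\emptyset$ and that a path of that class meets both $X$ and $Y$. The chain rule gives \eqref{russo}.

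We reduce Theorem \ref{diff} to four sub-questions. The first and the last are deterministic.
\begin{enumerate}
\item[\textbf{SQ1}:] For any pair $(X,Y)$ and any $c\ge0$,
\[
q\widehat J-cK+\big(\max\{q+c,2\sqrt c\}-p\big)M_{XY}\le T\partial_TM_{XY}\le qM_{XY}+qJ .
\]
\item[\textbf{SQ2}:] $q\av J\le C\big(1+\Phi(T)/(uT)\big)\av M$.
\item[\textbf{SQ3}:] $\av K\le2(e^v-1)\av N+\theta_R/(vq^2)$.
\item[\textbf{SQ4}:] Let $\delta\in(0,1/10)$ and $\ell=\lfloor T^{1-3\delta}\rfloor$. If $T$ is large, depending only on $d$ and $\delta$, then for any pair $(X,Y)$,
\[
N\le f_\ell\widehat J+CT^{1-\delta}K+CT^{-\delta/4}J .
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{diff}]
In each case we average \textbf{SQ1}, add the results for the two orders of $(X_0,Y_0)$, and use \eqref{russo}.

The choice $c=0$ and \textbf{SQ2} give \eqref{da}. By \textbf{SQ3} and $N\le\widehat J$,
\[
\kappa\av K\le q\av{\widehat J}+\kappa\theta_R/(vq^2).
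\]
So the choice $c=\kappa$ gives \eqref{db}.

For \eqref{dc}, fix $\delta\in(0,1/10)$, assume $|u/u_*(T)-1|\le\delta$, and let $T\to\infty$. The error terms below are uniform in $u$ and $R$. By \eqref{asym} and \eqref{fl},
\[
v\le\frac{C\log T}{T},\qquad 2(e^v-1)f_\ell\le\frac{1+\delta+o(1)}{1-3\delta}\,q .
\]
By \textbf{SQ2} and \eqref{lower}, $\av J\le CT\av M$. Inserting \textbf{SQ4} into \textbf{SQ3} thus gives
\[
(1-o(1))\av K\le\frac{1+\delta+o(1)}{1-3\delta}\,q\av{\widehat J}+o(1)\av M+\frac{\theta_R}{vq^2}.
\]
Let $c=1-4\delta$, which is smaller than $(1-3\delta)/(1+\delta)$. For large $T$ we get
\[
c\av K\le q\av{\widehat J}+\delta\av M+\theta_R/(vq^2).
\]
With this $c$, \textbf{SQ1} yields
\[
T\partial_T\theta_R\ge\big(2\sqrt{1-4\delta}-1-2\delta\big)u\partial_u\theta_R-2q^{-2}\theta_R .
\]
Taking $\delta$ small proves \eqref{dc}.
\end{proof}

The first sub-question is a computation, which we carry out now.

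\begin{proof}[Proof of \textbf{SQ1}]
Take a path that meets both sets, $X$ first. Cut it at its first visit to $Y$ and at its last visit to $X$ before that. This gives $M_{XY}=\sum_\pi Q(\pi)g(\pi_0)$. The right side is a difference of two power series in $p$ with nonnegative coefficients, both convergent for $p<1$. So we may differentiate term by term.

Let $G^Y(x,z)$ be the total weight of the paths from $x$ to $z$ that avoid $Y$. Then $p\partial_pb(x)=\sum_zG^Y(x,z)b(z)$. Reversal and the same last-visit decomposition give $\sum_\pi Q(\pi)G^Y(\pi_0,z)=m(z)$. Using $T\partial_T=qp\partial_p$, $p\partial_pQ(\pi)=|\pi|Q(\pi)$ and \eqref{split}, we obtain
\begin{equation}\label{ident}
\begin{split}
T\partial_TM_{XY}&=qM_{XY}+qJ-q\sum_zmb\\
&=qM_{XY}+q\widehat J-q\sum_zb(m-s\beta).
\end{split}
\end{equation}
The upper bound follows from the first line.

For the lower bound, we first claim that for every $z$,
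\begin{equation}\label{point}
b(z)\big(m(z)-s(z)\beta(z)\big)\le\sum_{x\in X}H(z,x)b(x)^2 .
\end{equation}
We may assume $\alpha(z)>0$. Put $r=m/\alpha$. The left side equals $\alpha b\,(r-(1-r)\beta)$, and $b=\alpha r+\beta\le r+(1-r)\beta$. So the left side is at most $\alpha r^2$, and Jensen's inequality gives \eqref{point}.

For $x\in X$ let $\tau(x)=q\sum_zH(z,x)$. Then $M_{XY}=\sum_X\tau b$. By reversal, $\tau(x)$ is the probability that the killed walk from $x$ does not visit $X\cup Y$ at a positive time. Let $W(x,y)$ be the probability that its first such visit is at $y\in X$, and $k(x)$ the probability that it is in $Y$. Then $W$ is symmetric, $K=\sum_Xk$, and
\[
1=\tau(x)+k(x)+\sum_{y\in X}W(x,y),\qquad g(x)=\tau(x)+\sum_{y\in X}W(x,y)g(y).
\]
Divide the second identity by $g(x)$ and compare it with the first:
\[
k(x)=\tau(x)\frac{b(x)}{g(x)}+\sum_{y\in X}W(x,y)\Big(\frac{g(y)}{g(x)}-1\Big).
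\]
Now sum over $x\in X$. The double sum converges absolutely, since $g\ge q$ on $X$ and $\sum_Xb<\infty$. It is nonnegative by the symmetry of $W$ and the inequality $t+1/t\ge2$. This is the usual ground state proof of Hardy's inequality, and it gives $K\ge\sum_X\tau b/g$. Since $q\le g\le1$ on $X$,
\[
cK-\sum_X\tau b^2\ge\sum_X\tau b\Big(\frac cg+g-1\Big)\ge\big(\max\{q+c,2\sqrt c\}-1\big)M_{XY}.
\]
Combining this with \eqref{ident} and \eqref{point} proves the lower bound.
\end{proof}

\section{Proof of SQ2}

Let $\Gamma_X$ be the set of paths that meet $X$ but not $Y$, and define $\Gamma_Y$ symmetrically. Put
\[
\Pi=\nu\otimes\nu\{(\gamma,\eta)\in\Gamma_X\times\Gamma_Y:\gamma\text{ and }\eta\text{ intersect}\}.
\]
Since $q\le1/T$, \textbf{SQ2} follows from the next two lemmas.

\begin{lemma}
$v\av\Pi\le\av M$.
\end{lemma}

\begin{proof}
Fix $\eta$. By \eqref{mecke}, its contribution to $v\av\Pi$ is $\nu(\eta)$ times the expected number of paths $\gamma\in\omega$ with the following properties: $\gamma$ meets $\eta$, the two clusters of $\omega-\delta_\gamma$ are disjoint, and $(\gamma,\eta)\in\Gamma_X\times\Gamma_Y$ for those clusters.

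Any such $\gamma$ is pivotal for the connection of $\eta$ and $X_0$. By \eqref{one} there is at most one. If there is one, then the two clusters of $\omega$ are disjoint and $\eta$ meets both. Summing over $\eta$ proves the lemma.
\end{proof}

\begin{lemma}
For any pair $(X,Y)$, $J\le10M/q+C\Phi(T)\Pi$.
\end{lemma}

\begin{proof}
Let $s'(z)$ be the probability that the killed walk from $z$ visits $Y$ but not $X$, and $\mu(z)$ the probability that it visits both. Then $\sum\mu=M/q$ and $\beta\le s'+\mu$, so
\[
J\le M/q+\sum_zs(z)s'(z).
\]
We divide the last sum into three parts.

First consider the points with $b\ge1/4$. By the splitting rule, $\sum_{z:b(z)\ge1/4}s(z)$ is at most the mass of the pairs $(\eta,t)$ such that $\eta[0,t]$ meets $X$ and $b(\eta_t)\ge1/4$. Apply the Markov property at the first such $t$. From then on the path visits $Y$ with probability at least $1/4$, and it has on average $1/q$ remaining times. So this mass is at most $4M/q$. By symmetry, the points with $\max\{a,b\}\ge1/4$ contribute at most $8M/q$.

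Next, at points with $\mu\ge\min\{s,s'\}$ we have $ss'\le\mu$. They contribute at most $M/q$.

Let $Z$ be the set of remaining points and $\Sigma=\sum_Zss'$. On $Z$ we have $a\le2s$, $b\le2s'$ and $\alpha+\beta\le1/2$. We bound $\Sigma$ by the second moment method. Let $L_\gamma(z)$ count the visits of $\gamma$ to $z$ before its first visit to $X\cup Y$, and put $I(\gamma,\eta)=\sum_{z\in Z}L_\gamma(z)L_\eta(z)$. For $z,z'\in Z$, the splitting rule gives
\begin{gather*}
\int_{\Gamma_X}L_\gamma(z)\,d\nu=(1-\alpha(z)-\beta(z))s(z)\ge\frac{s(z)}2,\\
\int_{\Gamma_X}L_\gamma(z)L_\gamma(z')\,d\nu\le G(z,z')\big(a(z)+a(z')\big),
\end{gather*}
and similarly for $\Gamma_Y$. By \eqref{gauss},
\[
G(z,z')^2\le2\sum_{n\le k}Q^n(z,z')Q^k(z,z')\le C\sum_{n\ge0}p^n(n+1)^{1-d/2}Q^n(z,z').
\]
Hence $\sum_{z'}G(z,z')^2h(z')\le C\Phi(T)h(z)$ whenever $h\ge0$ and $Qh\le h$. This applies to $h=1$ and $h=b$. Integrating over $\Gamma_X\times\Gamma_Y$, we find $\int I\ge\Sigma/4$ and
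\[
\int I^2\le2\sum_{z\in Z}a(z)\sum_{z'}G(z,z')^2\big(b(z)+b(z')\big)\le C\Phi(T)\sum_Zab\le C\Phi(T)\Sigma .
\]
Since $I>0$ only for intersecting pairs, the Cauchy--Schwarz inequality gives $\Sigma\le C\Phi(T)\Pi$.
\end{proof}

\section{Proof of SQ3}

We divide the crossings according to their starting point.

\subsection{Crossings starting in $X_0$}

If such a crossing $\pi$ is added to $\omega$, it meets $X_0$ and is pivotal for the connection of $X_0$ and $Y_0$. Since $\nu(\pi)=q^2Q(\pi)$, \eqref{mecke} and \eqref{one} give
\begin{equation}\label{root}
vq^2\Big\langle\sum_{\pi:\pi_0\in X_0}Q(\pi)\Big\rangle\le\theta_R .
\end{equation}

\subsection{Removing the paths through the starting point}

Fix $x\notin X_0\cup Y_0$ and a path $\pi$ of length $n\ge1$ starting at $x$. Let $\omega'$ consist of the paths of $\omega$ that avoid $x$, and let $X',Y'$ be the two clusters of $\omega'$. Call $\pi$ \emph{admissible} for $(X',Y')$ if
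\[
X'\cap Y'=\emptyset,\qquad \pi_n\in Y',\qquad \pi[0,n)\cap(X'\cup Y')=\emptyset,\qquad x\notin\pi(0,n].
\]
Let $\Gamma$ be the set of paths through $x$ that meet $X'\cup Y'$. Let $\Gamma_\pi\subset\Gamma$ consist of those that avoid $Y'\cup\pi(0,n]$. By the splitting rule, $\nu(\Gamma)\le1$.

Let $\mathcal E_\pi$ be the event that $X\cap Y=\emptyset$ and $\pi$ is a crossing for $(X,Y)$. On $\mathcal E_\pi$, all paths of $\omega$ through $x$ lie in $X$. Hence $Y'=Y$, $\pi$ is admissible, and $\omega$ has no path in $\Gamma\setminus\Gamma_\pi$. The last path of a shortest chain from $X_0$ to $x$ belongs to $\Gamma$, and therefore to $\Gamma_\pi$. The paths through $x$ are independent of $\omega'$, so
\begin{align*}
P[\mathcal E_\pi\mid\omega']&\le\mathbf 1_{\pi\text{ admissible}}\;e^{-v\nu(\Gamma)}\big(e^{v\nu(\Gamma_\pi)}-1\big)\\
&\le(e^v-1)\,\mathbf 1_{\pi\text{ admissible}}\;\nu(\Gamma_\pi)\,P[\omega(\Gamma)=0\mid\omega'] .
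\end{align*}
If $\omega(\Gamma)=0$, then $(X,Y)=(X',Y')$. Summing over $x$ and $\pi$, we get
\begin{equation}\label{bulk}
\Big\langle\sum_{\text{crossings }\pi:\ \pi_0\notin X_0}Q(\pi)\Big\rangle\le(e^v-1)\Big\langle\sum_{\pi\text{ admissible}}Q(\pi)\nu(\Gamma_\pi)\Big\rangle,
\end{equation}
where on the right admissibility and $\Gamma_\pi$ refer to $(X,Y)$.

\subsection{Proving SQ3}

Let $\pi$ be admissible, with starting point $x$ and length $n$. Every $\gamma\in\Gamma_\pi$, read in one of its two directions, contains a segment $\zeta$ from $X$ to $x$ that visits neither $X$ nor $x$ in between. The concatenation $\pi'$ of $\zeta$ and $\pi$ is a crossing, and $j=|\zeta|$ is a cut time of $\pi'$. The part of $\gamma$ before $\zeta$ avoids $Y$, and the part after $\zeta$ avoids $Y\cup\pi(0,n]$. Therefore
\[
Q(\pi)\nu(\Gamma_\pi)\le2\sum_\zeta Q(\pi')g(\pi'_0)\chi_j(\pi').
\]
The pair $(\pi',j)$ determines $(\zeta,\pi)$. So the right side of \eqref{bulk} is at most $2(e^v-1)\av N$. Together with \eqref{root}, this proves \textbf{SQ3}. \qed

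\section{Proof of SQ4}

Along a typical walk the average of $\chi_j$ is about $f_\ell$ or less. A crossing need not be typical, since it has to avoid $X\cup Y$. We show that atypical paths are rare enough to be negligible for every choice of $X$ and $Y$.

Throughout, $T$ is large, $\ell'=\lfloor T^{1-2\delta}\rfloor$ and $\bar g=\sP^{\ell'}g$.

\subsection{Good and bad paths}

Let $\pi$ be any path of length $n$, and let $\ell\le j\le n-\ell$. If $\pi_j\notin\pi[j-\ell,j)$ and $\pi[j-\ell,j]\cap\pi(j,j+\ell]=\emptyset$, put
\[
\xi_j=E_{\pi_j}\big[\bar g(S_\ell);\ S[0,\ell]\cap\pi(j,j+\ell]=\emptyset\big].
\]
Otherwise put $\xi_j=0$. Then $\xi_j\in[0,1]$, and it depends only on the part of $\pi$ between times $j-\ell$ and $j+\ell$. The killed walk dies within $\ell+\ell'$ steps with probability at most $2q\ell'$. The Markov property at time $\ell+\ell'$ thus gives
\begin{equation}\label{chi}
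\chi_j(\pi)\le\xi_j+2T^{-2\delta}.
\end{equation}

When $\pi$ is a simple random walk, the conditional mean of $\xi_j$ given the first $j-\ell$ steps has the form $\psi(\pi_{j-\ell})$. Here $\psi(y)=E[\bar g(y+w);\mathcal A]$, where $w$ is a sum of $2\ell$ random walk steps and $\mathcal A$ is an event of probability $f_\ell$. By \eqref{tv},
\begin{equation}\label{psi}
\psi(y)\le f_\ell\,\bar g(y)+C\sqrt{\ell/\ell'}\le f_\ell\,\bar g(y)+CT^{-\delta/2}.
\end{equation}

Call $\pi$ \emph{bad} if
\[
\sum_{j=\ell}^{n-\ell}\big(\xi_j-\psi(\pi_{j-\ell})\big)>t_n:=T^{1-\delta}+nT^{-\delta/4},
\]
and \emph{good} otherwise. Paths with $n<2\ell$ are good. Within each residue class of $j$ modulo $2\ell$, the summands are martingale differences bounded by $1$, and there are at most $n/(2\ell)$ of them. Azuma's inequality gives, for every $x$ and $n\ge1$,
\begin{equation}\label{bad}
P_x[(S_0,\dots,S_n)\text{ is bad}]\le2\ell\exp\Big(-\frac{t_n^2}{4\ell n}\Big)\le\exp\big(-2T^\delta(1+n/T)\big).
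\end{equation}
The last step uses $t_n^2/(\ell n)\ge T^{7\delta/4}+T^{5\delta/2}n/T$.

\subsection{The contribution of bad crossings}

By \eqref{gauss}, there is an odd integer $k=k(d)$ such that for all $x,y$ and $n\ge1$,
\[
\sP^n(x,y)^{1/2}\le Cn^{d/2}\,\sP^{kn}(x,y)\le Cn^{d/2}e^{kn/T}Q^{kn}(x,y).
\]
The probability that an $n$-step walk from $x$ is bad and ends at $y$ is at most the geometric mean of $\sP^n(x,y)$ and the bound \eqref{bad}. So the bad crossings contribute to $N$ at most
\[
\sum_{x\in X,\,y\in Y}\ \sum_{n\ge1}Cn^{1+d/2}e^{kn/T-T^\delta(1+n/T)}Q^{kn}(x,y)\le q^2\sum_{x\in X,\,y\in Y}G(x,y)\le K .
\]
For the last inequality, note that every path from $X$ to $Y$ contains a crossing. The possible parts before and after a given crossing each have total weight at most $1/q$.

\subsection{Proving SQ4}

By \eqref{chi} and \eqref{psi}, a good crossing of length $n$ satisfies
\[
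\sum_{0<j<n}\chi_j(\pi)\le f_\ell\sum_{0<j<n}\bar g(\pi_j)+CT^{1-\delta}+C(n-1)T^{-\delta/4}.
\]
Using \eqref{split} and adding the bad crossings, we get
\begin{equation}\label{almost}
N\le f_\ell\sum_zs\beta\bar g+CT^{1-\delta}K+CT^{-\delta/4}J .
\end{equation}

It remains to replace $\bar g$ by $g$. Let $b'(z)$ be the probability that the killed walk from $z$ visits $Y$ within $\ell'$ steps. The Markov property at time $\ell'$ gives $p^{\ell'}\bar g\le g+b'$, and hence $\bar g\le g+b'+q\ell'$.

By the splitting rule, $\sum_z\alpha b'$ is the mass of the pairs $(\eta,t)$ such that the last visit to $X\cup Y$ up to time $t$ is in $X$, and $Y$ is visited during $(t,t+\ell']$. For such a pair, the first visit to $Y$ after $t$ ends a crossing contained in $\eta$. Paths with a marked crossing have total mass $K$, and each arises from at most $\ell'$ values of $t$. Thus $\sum s\beta b'\le\sum\alpha b'\le\ell'K$, and
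\[
\sum_zs\beta\bar g\le\widehat J+T^{1-2\delta}K+T^{-2\delta}J .
\]
Inserting this into \eqref{almost} proves \textbf{SQ4}. \qed

\section{Proof of Corollaries}

\begin{proof}[Proof of Corollary \ref{Tc}]
The function $u_*$ is continuous and at least $1/(4dT)$. It tends to $0$ as $T\to\infty$ by \eqref{asym}. For $d\ge d_0$ it is therefore a decreasing bijection of $(0,\infty)$, and we let $T_c$ be its inverse.

For $d\ge4$, let $T_0=T_0(d,1/2)$ be as in Theorem \ref{main}, and let $u<1/(4dT_0)$. Then $u<u_*$ on $(0,T_0]$. On $[T_0,\infty)$ the function $u_*$ decreases strictly to $0$, so it equals $u$ at exactly one point. This point is $T_c(u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
The first claim follows from \eqref{neg}. The function $\sigma(u_*(T),T)$ is continuous, and positive on $(0,1]$. It is therefore positive on some $(0,T_2]$ with $T_2>1$, and \eqref{slope} gives the second claim.
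\end{proof}

\appendix

\section{The Critical Value in High Dimensions}\label{app}

We prove Proposition \ref{mf} by treating large and bounded $T$ separately. The first lemma adapts the lifting argument of Benjamini and Schramm \cite{BS}.

\begin{lemma}\label{cover}
Let $d\ge d'\ge3$ and $\rho=d'\lfloor d/d'\rfloor/d$. Then $\lambda_d(T)\le\rho^{-2}\lambda_{d'}(\rho T)$.
\end{lemma}

\begin{proof}
Choose $d'$ disjoint groups of $\lfloor d/d'\rfloor$ coordinates. Let $\phi:\Z^d\to\Z^{d'}$ sum the coordinates in each group. It maps simple random walk to a lazy walk that moves with probability $\rho$.

Let $\widetilde\omega$ be the cloud on $\Z^{d'}$ in which each vertex starts Poisson$(vq)$ killed lazy walks. After erasing the holding steps, this is FRI with mean length $\rho T$ and with $v$ replaced by $vq(\rho T+1)\ge\rho v$. So $\widetilde\omega$ percolates if $2vT>\rho^{-2}\lambda_{d'}(\rho T)$. We show that $\omega$ then percolates too.

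Start with only the origin discovered. At step $i$, choose a discovered vertex $x_i$ outside the fibers of $\phi$ through $x_1,\dots,x_{i-1}$, and stop if there is none. Reveal the paths of $\omega$ that avoid these fibers and first enter the fiber of $x_i$ at $x_i$. Declare their vertices discovered.

Different steps examine disjoint sets of paths. Apply the splitting rule at the time of first entrance. It shows that the projections of the paths revealed at step $i$ have the law of the paths of $\widetilde\omega$ through $\phi(x_i)$ that avoid $\phi(x_1),\dots,\phi(x_{i-1})$. So the projected procedure is an exploration of the cluster of $0$ in $\widetilde\omega$. With positive probability it never stops, and then the cluster of $0$ in $\omega$ is infinite.
\end{proof}

The second lemma reserves a small fraction of the coordinates for joining large finite clusters. This device is familiar from high-dimensional Bernoulli percolation; compare \cite{ABS}.

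\begin{lemma}\label{fixed}
For fixed $T>0$, $\limsup_{d\to\infty}\lambda_d(T)\le1$.
\end{lemma}

\begin{proof}
Fix $v$ with $2vT>1$. For $\rho\in(0,1)$, consider the following branching process. An individual samples Poisson$(v)$ pairs of killed walks and marks each step independently with probability $\rho$. It keeps the pairs all of whose steps are marked, and has one child for each step in these pairs. The mean number of children is $2vq^2\rho p/(1-\rho p)^3$, which tends to $2vT$ as $\rho\uparrow1$.

Fix $\rho<1$ such that this process survives with probability $\vartheta>0$. The critical probability of site percolation on $\Z^k$ tends to $0$ as $k\to\infty$ \cite{Ke}. Fix $k$ for which it is below $\vartheta/2$.

Choose $k$ disjoint groups of $\lfloor(1-\rho)d/k\rfloor$ coordinates, and let $\phi:\Z^d\to\Z^k$ sum each group. Call a path \emph{ordinary} if it uses none of these coordinates. Such a path stays in one fiber of $\phi$. A random walk step is ordinary with probability at least $\rho$.

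Explore the cluster of a given vertex formed by ordinary paths, one vertex at a time. By the splitting rule, the new paths through the current vertex can be generated as follows. Sample Poisson$(v)$ pairs of killed walks from it and keep the ordinary pairs. Then discard those that meet a previously explored vertex, or whose first walk returns to its starting point.

Fix $n$. The number of steps sampled in the first $n$ stages is tight as $d\to\infty$. So with probability $1-o(1)$ these steps all use different coordinates. In that case nothing is discarded and all discovered vertices are distinct. Hence the ordinary cluster has at least $n$ vertices with probability at least $\vartheta-o(1)$.

The paths of length one from a given vertex to a given neighboring fiber have total intensity $vq^2p\lfloor(1-\rho)d/k\rfloor/(2d)$. This is bounded away from $0$ for large $d$. Say that a fiber \emph{succeeds} from a vertex if the ordinary cluster of that vertex starts such a path to each of the $2k$ neighboring fibers. Taking $n$ large and then $d$ large, success has probability at least $\vartheta/2$.

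Start from the origin, and test each fiber once, from the first vertex at which it is reached. Tests of different fibers use disjoint sets of paths. So the successful fibers dominate the cluster of the origin in site percolation on $\Z^k$ with parameter $\vartheta/2$. Thus $\omega$ percolates for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mf}]
Since $\lambda_d\ge1$, only the upper bound is needed. For $d\ge5$, \eqref{jo} and a union bound give
\[
1-\varepsilon_d\le3\sum_{n\ge1}n\sP^n(0,0).
\]
We have $\sP^n(0,0)\le1/(2d)$ for $n\ge1$. Projecting to $\Z^5$ as in Lemma \ref{cover} also gives $\sP^n(0,0)\le Cn^{-5/2}$, with $C$ independent of $d$. By dominated convergence, $\varepsilon_d\to1$.

Let $\epsilon>0$. By \eqref{asym}, there are $d'\ge5$ and $T_3\ge1$ such that $\lambda_{d'}\le1+\epsilon$ on $[T_3/2,\infty)$. In Lemma \ref{cover}, $\rho\to1$ as $d\to\infty$. Hence
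\[
\limsup_{d\to\infty}\ \sup_{T\ge T_3}\lambda_d(T)\le1+\epsilon .
\]
Part 1 of Theorem \ref{main}, whose proof did not use the proposition, gives $\lambda_d(T')\le(T'/T)^2\lambda_d(T)$ for $T'>T$. Apply Lemma \ref{fixed} at the finitely many points $(1+\epsilon)^j$ in $[1,T_3]$. This gives
\[
\limsup_{d\to\infty}\ \sup_{1\le T\le T_3}\lambda_d(T)\le(1+\epsilon)^2 .
\]
Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
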